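\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\chr}{char}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Binomial Macaulay dual generators and three boxes]
{Binomial Macaulay dual generators\\ and three boxes of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

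\begin{abstract}
We give a short proof of the main theorem of Altafi, Dinu, Faridi, Masuti,
Mir\'o-Roig, Seceleanu and Villamizar on Artinian Gorenstein algebras whose
Macaulay dual generator is a binomial. In codimension 3, one recurrence
produces a Gr\"obner basis whose standard monomials fill at most three boxes,
each centered at half the socle degree. The minimal generators, the Betti
numbers, the strong Lefschetz property and the doubling structure all follow.
In arbitrary codimension, we obtain their criterion for the weak Lefschetz
property with a slightly better bound, and we prove that their family of
examples fails this property in every codimension at least 4.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Macaulay duality encodes a graded Artinian Gorenstein (AG) algebra $A_F$ in one
homogeneous polynomial $F$. The simplest case is that of a monomial $F$. Then
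$A_F$ is a complete intersection, with a basis of monomials whose exponents
fill a box. Its resolution is a Koszul complex, it is a doubling, and in
characteristic zero it has the strong Lefschetz property (SLP), hence the weak
one (WLP) \cite{Stanley,Watanabe}.

How much of this survives when $F$ has two terms? The question was taken up by
Altafi, Dinu, Faridi, Masuti, Mir\'o-Roig, Seceleanu and Villamizar \cite{ADF},
who answered it in codimension 3 and gave a criterion for the WLP in any
codimension. Further families with Lefschetz properties appear in \cite{ADM}.
Shibata \cite{Shibata} and Di Gennaro and Mir\'o-Roig \cite{DM} then classified
the binomials that give complete intersections, in any number of variables, and
proved the SLP for these.

The purpose of this paper is to prove the whole main theorem of \cite{ADF} by
simpler means. We keep its numbering, and we write $N$ for the codimension,
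that is, the number of variables.

\begin{theorem*}[\textbf{Main Results}]
Let $K$ be a field, let $m_1\neq m_2$ be monomials of degree $d$ in $N$
variables, and put $g=\gcd(m_1,m_2)$. Let
\[
F=\lambda_1m_1-\lambda_2m_2,\qquad \lambda_1,\lambda_2\in K\setminus\{0\}.
\]
\begin{enumerate}
\item If $\chr K=0$ and $\deg g<\lfloor d/2\rfloor$, then $A_F$ has the WLP
(Theorem~\ref{thm:wlp}).
\item If $N=3$, then the minimal generators of $\Ann(F)$, and the cases in
which it is a complete intersection, are as listed in
Corollary~\ref{cor:gens}.
\item If $N=3$, then $\Ann(F)$ has the Gr\"obner basis of
Theorem~\ref{thm:gb}. If all three variables occur in $F/g$, the minimal
generators already form a Gr\"obner basis (Corollary~\ref{cor:gens}).
\item If $N=3$, then the graded Betti numbers of $A_F$ are given by
Table~\ref{table} (Corollary~\ref{cor:gens}).
\item If $N=3$ and $\chr K=0$, then $A_F$ has the SLP
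(Theorem~\ref{thm:slp}).
\item If $N=3$, then $A_F$ is a doubling of a Gorenstein subscheme of $\PP^2$
supported at one point (Theorem~\ref{thm:doubling}).
\item For every $N\geq4$ there is an explicit binomial $F$ such that $A_F$
fails the WLP (Theorem~\ref{thm:fail}).
\end{enumerate}
\end{theorem*}

This is a little stronger than the original statement. There the bound in (1)
is $\lfloor (d-1)/2\rfloor$, and general coefficients are allowed when $K$ is
algebraically closed. Part (7) is checked there by computation for $N\leq10$
and predicted for all $N$. The proviso in (3) describes exactly the cases
treated in \cite[Proposition 4.4]{ADF}. It is left out of the summary in the
introduction of that paper, but it cannot be dropped
(Example~\ref{ex:proviso}).

In \cite{ADF}, the codimension 3 results are proved case by case. The
generators are identified as Pfaffians of explicit matrices of sizes 5 and 7,
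from which the doubling is also obtained. Buchberger's criterion gives the
Gr\"obner basis, and the SLP rests on a theorem of Chase \cite{Chase} on
monomial algebras of type two and on a result of \cite{ADM}. Part (1) uses the
theory of connected sums.

We need none of these tools. The equation $f\circ F=0$ is a two-term recurrence
for the coefficients of $f$ with respect to one variable, and solving it gives
the initial ideal for all values of the exponents at once. The standard
monomials fill at most three boxes, each centered in degree $d/2$. The SLP
follows from the monomial case applied to each box, and the doubling follows by
reflecting each box through its center. Apart from textbook facts, the only
result we quote is the SLP for monomial complete intersections.

Several ideas are borrowed. The polynomials $P$ and $Q$ below, the examples in
(7), and the plan of proving the SLP on the initial ideal come from \cite{ADF}.
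A term-by-term form of our recurrence is \cite[Lemma 2.3]{Shibata}. Cutting an
algebra into pieces with a common center of symmetry is a known route to the
SLP; see Harima and Watanabe \cite{HW} and Gasanova, Lundqvist and Nicklasson
\cite{GLN}. It also underlies the arguments of \cite{Chase} and
\cite[Theorem 5.3]{ADF}. The scheme in (6) is the apolar scheme of a
dehomogenization, used by Bernardi and Ranestad \cite{BR} to bound cactus rank.

Section~\ref{s:background} fixes notation and states the quoted facts.
Section~\ref{s:wlp} proves the two statements in arbitrary codimension. The
remaining sections concern codimension 3: we find the three boxes in
Section~\ref{s:structure}, and deduce the SLP in Section~\ref{s:slp} and the
doubling in Section~\ref{s:doubling}.

\section{Background}\label{s:background}

\subsection{Macaulay duality and canonical modules}
The ring $R=K[x_1,\dots,x_N]$ acts on $R'=K[X_1,\dots,X_N]$ by contraction:
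$x^\alpha\circ X^\beta$ is $X^{\beta-\alpha}$ if $\beta-\alpha$ has no negative
entry, and is $0$ otherwise. For $0\neq F\in R'$ put $A_F=R/\Ann(F)$. The
bilinear form
\begin{equation}\label{eq:pairing}
(f,h)\longmapsto (fh\circ F)(0)
\end{equation}
is nondegenerate on $A_F$, so $A_F$ is an Artinian Gorenstein ring. If $F$ is
homogeneous of degree $d$, then $A_F$ is graded and \eqref{eq:pairing} makes
$[A_F]_i$ dual to $[A_F]_{d-i}$.

We use two standard facts about canonical modules
\cite[Sections 3.3 and 3.6]{BH}. First, for $N=3$ we have
$\Ext^3_R(A_F,R)\cong A_F(d+3)$, so the minimal free resolution of $A_F$ is
self-dual. If the minimal generators of $\Ann(F)$ have degrees $\delta_i$, the
resolution therefore has the form
\begin{equation}\label{eq:res}
0\to R(-d-3)\to\bigoplus_i R(-(d+3-\delta_i))\to\bigoplus_i R(-\delta_i)\to R.
\end{equation}
Second, let $T$ be a one-dimensional graded quotient of $R$ on which a linear
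form $y$ is a nonzerodivisor. By graded local duality, its canonical module
$\omega_T$ is the graded $K$-dual of $H^1_{\mathfrak m}(T)=T_y/T$.

\subsection{Lefschetz properties}
A graded Artinian algebra $A$ has the WLP if for some linear form $\ell$ all
maps $\times\ell\colon A_i\to A_{i+1}$ have maximal rank. It has the SLP if for
some $\ell$ all maps $\times\ell^k\colon A_i\to A_{i+k}$ do.

We call $\ell$ a \emph{$d$-Lefschetz element} for a graded module $V$ if
\[
\times\ell^{\,d-2i}\colon V_i\longrightarrow V_{d-i}
\quad\text{is bijective for every integer } i\leq d/2.
\]
An algebra with such an element has the SLP, since every map $\times\ell^k$ is
the first or the last factor of one of these bijections.

\begin{theorem}[Stanley \cite{Stanley}, Watanabe \cite{Watanabe}]\label{thm:sw}
Let $\chr K=0$. Then $x_1+\dots+x_N$ is a $d$-Lefschetz element for
$R/\langle x_1^{a_1+1},\dots,x_N^{a_N+1}\rangle$, where $d=a_1+\dots+a_N$.
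\end{theorem}

\section{WLP for binomial Macaulay dual generators in any codimension}
\label{s:wlp}

Scaling $F$ does not change $A_F$, so from now on $F=m_1-\lambda m_2$ with
$\lambda\neq0$.

\begin{theorem}\label{thm:wlp}
If $\chr K=0$ and $\deg\gcd(m_1,m_2)<\lfloor d/2\rfloor$, then $A_F$ has the
WLP.
\end{theorem}

\begin{proof}
Let $\ell=x_1+\dots+x_N$ and $i<d/2$. Suppose that $f\in R_i$ and
$\ell f\circ F=0$. Then
\[
\ell f\circ m_1=\lambda\,\ell f\circ m_2 .
\]
A monomial occurring in this polynomial would divide both $m_1$ and $m_2$ and
have degree $d-i-1\geq\lfloor d/2\rfloor$. So both sides vanish.
Theorem~\ref{thm:sw}, applied to $A_{m_1}$ and $A_{m_2}$, gives
$f\circ m_1=f\circ m_2=0$, and hence $f\circ F=0$. Thus
$\times\ell\colon[A_F]_i\to[A_F]_{i+1}$ is injective for $i<d/2$. By duality it
is surjective for $i\geq d/2$.
\end{proof}

The binomials of \cite[Example 3.7]{ADF} have
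$\deg\gcd(m_1,m_2)=\lfloor d/2\rfloor$, so the next result shows that the
inequality must be strict. The obstruction is a dimension count of the kind
familiar from forms with vanishing Hessians; compare \cite{Gondim}.

\begin{theorem}\label{thm:fail}
Let $N\geq4$, $g=X_1X_2\prod_{i=5}^NX_i$ and
$F=g\,(X_1^{N-2}X_3-\lambda X_2^{N-2}X_4)$. Then $A_F$ fails the WLP, over any
field.
\end{theorem}

\begin{proof}
Contracting by $x_3$ and $x_4$ shows that $R\circ F$ contains $G_1=X_1^{N-2}g$
and $G_2=X_2^{N-2}g$. So it contains the span $V$ of the monomials that divide
$G_1$ or $G_2$. Each $G_i$ is the product of $X_i^{N-1}$ and $N-3$ other
distinct variables, so it has $2^{N-3}$ divisors in each of the degrees $N-2$
and $N-1$. The common divisors of $G_1$ and $G_2$ are the divisors of $g$, and
$\deg g=N-2$. Hence
\[
\dim V_{N-1}=2^{N-2}>2^{N-2}-1=\dim V_{N-2}.
\]
Every linear form $\ell$ maps $V_{N-1}$ to $V_{N-2}$, so it kills a nonzero
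element $f\circ F$ of $V_{N-1}$. As $d=2N-3$, we may take $f\in R_{N-2}$. Thus
$\times\ell\colon[A_F]_{N-2}\to[A_F]_{N-1}$ is not injective. These two spaces
are dual, so the map is not surjective either.
\end{proof}

\section{Structure in codimension 3}\label{s:structure}

Let $R=K[x,y,z]$. Of two coprime nonconstant monomials in three variables, one
is a power of a variable. So after permuting the variables and scaling,
\[
F=X^aY^bZ^c(Z^n-\lambda X^eY^m),\qquad n=e+m>0,\qquad d=a+b+c+n.
\]
Put $I=\Ann(F)$, $S=K[x,y]$ and $w=\lambda^{-1}x^ey^m$. Write $c+1=qn+r$ with
$0\leq r<n$, and define
\[
P_k=\sum_{i=0}^{\lfloor k/n\rfloor}w^iz^{k-in},\qquad
P=P_{c+1},\qquad Q=P_{(q+1)n}=z^{n-r}P+w^{q+1}.
\]
\emph{In this section a power of $x$ or $y$ with negative exponent stands for
$1$.} For $\nu\geq-1$ let
\[
C_\nu=\langle x^{a+1-\nu e},\,y^{b+1-\nu m}\rangle\subseteq S .
\]
These ideals increase with $\nu$, and $C_\nu=C_{-1}:w^{\nu+1}$.

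\begin{theorem}\label{thm:gb}
For every monomial order with $z>x$ and $z>y$, the polynomials
\begin{equation}\label{eq:gb}
\begin{gathered}
x^{a+e+1},\quad y^{b+m+1},\qquad x^{a+1-qe}P,\quad y^{b+1-qm}P,\\
x^{a+1-(q+1)e}Q,\quad y^{b+1-(q+1)m}Q,\qquad z^{c+n+1}
\end{gathered}
\end{equation}
form a Gr\"obner basis of $I$, and
\[
\ini(I)=\bigoplus_{k\geq0}L_kz^k,\qquad\text{where}\quad
L_k=\begin{cases}
C_{-1}&\text{if } k\leq c,\\
C_{\lfloor k/n\rfloor}&\text{if } c<k\leq c+n,\\
S&\text{if } k>c+n.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $M=\lambda X^{a+e}Y^{b+m}$, so that $\Ann_S(M)=C_{-1}$ and
$F=(w\circ M)Z^{c+n}-MZ^c$. Write $f\in R$ as $\sum f_iz^i$ with $f_i\in S$,
and set $f_i=0$ for $i<0$. For $i\leq c$, the coefficient of $Z^{c-i}$ in
$f\circ F$ is $(wf_{i+n}-f_i)\circ M$. Therefore
\begin{equation}\label{eq:rec}
f\in I\iff f_i\equiv wf_{i+n}\pmod{C_{-1}}\quad\text{for all integers } i\leq c.
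\end{equation}

Clearly $C_{-1}\subseteq I$ and $z^{c+n+1}\in I$. Let $k>c$,
$\nu=\lfloor k/n\rfloor$ and $h\in C_\nu$. The coefficients of $f=hP_k$ satisfy
$f_i=wf_{i+n}$ for all $i\leq c$ other than $i=k-(\nu+1)n$. For that $i$,
condition \eqref{eq:rec} reads $0\equiv w^{\nu+1}h$, which holds. So
$hP_k\in I$. Thus the polynomials \eqref{eq:gb} lie in $I$, and for each
$k\geq0$, every element of $L_k$ is the coefficient $f_k$ of some $f\in I$ with
$\deg_zf\leq k$.

Conversely, let $f\in I$ and $\deg_zf\leq k$. We claim that $f_k\in L_k$. If
$k\leq c$, then \eqref{eq:rec} gives $f_k\equiv wf_{k+n}=0$. If
$c<k\leq c+n$ and $\nu=\lfloor k/n\rfloor$, it gives
\[
w^{\nu+1}f_k\equiv w^{\nu}f_{k-n}\equiv\dots\equiv f_{k-(\nu+1)n}=0,
\]
so $f_k\in C_\nu$. For $k>c+n$ there is nothing to prove.

Filtering each graded piece of $I$ by the degree in $z$, we conclude that $I$
has the same Hilbert function as $\bigoplus L_kz^k$. The leading monomial of
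$P_k$ is $z^k$, so $\bigoplus L_kz^k$ is the ideal generated by the leading
monomials of \eqref{eq:gb}. It is contained in $\ini(I)$, and hence equal to
it.
\end{proof}

Identify $x^iy^jz^k$ with the point $(i,j,k)\in\ZZ^3$, of degree $i+j+k$. The
\emph{standard monomials} are those outside $\ini(I)$. They form a basis of
$A_F$.

\begin{corollary}\label{cor:boxes}
The standard monomials are the lattice points of the disjoint, possibly empty,
boxes
\begin{align*}
B_1&=[0,\,a+e]\times[0,\,b+m]\times[0,\,c],\\
B_2&=[0,\,a-qe]\times[0,\,b-qm]\times[c+1,\,(q+1)n-1],\\
B_3&=[0,\,a-(q+1)e]\times[0,\,b-(q+1)m]\times[(q+1)n,\,c+n].
\end{align*}
The center of each nonempty box has degree $d/2$.
\end{corollary}

\begin{proof}
The first claim restates the formula for $\ini(I)$. The lowest corners have
degrees $0$, $c+1$ and $(q+1)n$. Since $e+m=n$, the highest corners have
degrees $d$, $d-(c+1)$ and $d-(q+1)n$.
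\end{proof}

The cases below are numbered as in \cite[Theorem 4.1]{ADF}. They play no role
in the later sections.

\begin{corollary}\label{cor:gens}
If $em=0$, permute the variables so that $m=0$ and $a\leq c$. Then
\begin{enumerate}
\item[(0)] $I=\langle x^{a+n+1},y^{b+1},P\rangle$ if $a<qn$, and
$I=\langle y^{b+1},x^{a+1-qn}P,Q\rangle$ otherwise.
\end{enumerate}
If $em\neq0$, then $I$ is minimally generated by $x^{a+e+1}$ and $y^{b+m+1}$
together with
\begin{enumerate}
\item $P$, if $a<qe$ or $b<qm$;
\item the other five polynomials in \eqref{eq:gb}, if $a\geq(q+1)e$,
$b\geq(q+1)m$ and $r>0$;
\item $x^{a+1-qe}P$, $y^{b+1-qm}P$, $z^{c+n+1}$, if $a\geq(q+1)e$,
$b\geq(q+1)m$ and $r=0$;
\item $x^{a+1-qe}P$, $y^{b+1-qm}P$, $Q$, in all other cases.
\end{enumerate}
In cases \textup{(1)--(4)} these generators form a Gr\"obner basis for every
order with $z>x$ and $z>y$. The algebra $A_F$ is a complete intersection
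exactly in cases \textup{(0)} and \textup{(1)}. Its minimal free resolution is
\eqref{eq:res}, where each minimal generator contributes the two shifts shown
in Table~\ref{table}.
\end{corollary}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l|l|l|}
\hline
\text{generator}&\text{degree }\delta&\text{syzygy degree }d+3-\delta\\
\hline
x^{a+e+1}&a+e+1&b+c+m+2\\
y^{b+m+1}&b+m+1&a+c+e+2\\
P&c+1&a+b+n+2\\
x^{a+1-qe}P&a+qm+r+1&b+qe+n+1\\
y^{b+1-qm}P&b+qe+r+1&a+qm+n+1\\
Q&(q+1)n&a+b+r+2\\
x^{a+1-(q+1)e}Q&a+(q+1)m+1&b+(q+1)e+r+1\\
y^{b+1-(q+1)m}Q&b+(q+1)e+1&a+(q+1)m+r+1\\
z^{c+n+1}&c+n+1&a+b+2\\
\hline
\end{array}$
\medskip
\caption{Shifts in the minimal free resolution of $A_F$.}\label{table}
\end{table}

\begin{proof}
The condition in (1) says that $C_q=S$, and the one in (4) says that
$C_q\neq S=C_{q+1}$. In (3) we have $(q+1)n=c+n+1$. So in each of the cases
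(1)--(4), the listed polynomials occur in \eqref{eq:gb} and their leading
monomials generate $\ini(I)$. They are therefore a Gr\"obner basis of $I$. This
much holds even if $em=0$.

Let $em\neq0$. No leading monomial in a list divides another, because the
exponents of $x$ and $y$ strictly decrease as the exponent of $z$ increases.
None is divisible by $xy$. On the other hand $xy$ divides $w$, so modulo $xy$
each listed polynomial equals its leading monomial. Hence no generator is
redundant, even modulo $xy$.

Let $m=0$ and $a\leq c$. Then $e=n$ and $a<(q+1)n$, so list (1) or list (4)
generates $I$. From list (4) we may remove $y^{b+1}P$ and
$x^{a+n+1}=\lambda^{q+1}x^{a+1-qn}(Q-z^{n-r}P)$. This gives (0), and the three
generators are minimal because $I$ has height 3.

Counting the minimal generators gives the complete intersection criterion, and
putting their degrees into \eqref{eq:res} gives the table.
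\end{proof}

\begin{example}\label{ex:proviso}
In case (0) it can happen that no minimal generating set is a Gr\"obner basis
for any monomial order. For $F=Y(Z^2-X^2)$ we have
$I=\langle y^2,xz,z^2+x^2\rangle$. Every initial ideal of $I$ contains $xz$ and
a power of each variable, but no variable, so it needs at least four
generators.
\end{example}

\section{SLP in codimension 3}\label{s:slp}

We keep the notation of Section~\ref{s:structure}. The second half of the next
proof is a special case of Wiebe's argument \cite[Proposition 2.9]{Wiebe},
written out for completeness.

\begin{theorem}\label{thm:slp}
If $\chr K=0$, then $A_F$ has the SLP. More precisely, $x+y+tz$ is a
$d$-Lefschetz element for all but finitely many $t\in K$.
\end{theorem}

\begin{proof}
Let $\bar A=R/\ini(I)$. The successive quotients of the filtration
\[
\bar A\supseteq z^{c+1}\bar A\supseteq z^{(q+1)n}\bar A\supseteq0
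\]
have bases $B_1$, $B_2$ and $B_3$. On each of them a variable acts by moving a
point one step, with result zero if the point leaves the box. So a nonzero
quotient is a monomial complete intersection, shifted to start in the degree
$u$ of the lowest corner. By Corollary~\ref{cor:boxes} it ends in degree $d-u$.
Theorem~\ref{thm:sw} shows that $x+y+z$ is a $d$-Lefschetz element for each
quotient. It is then one for $\bar A$, since the maps in question are block
triangular with invertible diagonal blocks.

For $t\neq0$, the elements $x^iy^j(tz)^k$ with $(i,j,k)$ standard form a basis
of $A_F$. Division by \eqref{eq:gb} rewrites a nonstandard monomial as a
combination of standard monomials of strictly smaller degree in $z$. Hence the
matrix $E(t)$ of multiplication by $x+y+tz$ in this basis has entries that are
polynomials in $t$, and $E(0)$ is the matrix of $x+y+z$ on $\bar A$. For
$0\leq i\leq d/2$, the block of $E(t)^{d-2i}$ from degree $i$ to degree $d-i$
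is invertible at $t=0$. So it is invertible for all but finitely many $t$.
\end{proof}

\begin{remark}
The proofs of Theorem~\ref{thm:gb}, Corollary~\ref{cor:boxes} and
Theorem~\ref{thm:slp} never use that $S$ has two variables. With
$S=K[x_1,\dots,x_p]$, $w=\lambda^{-1}\prod x_i^{e_i}$ and
$C_\nu=\langle x_i^{a_i+1-\nu e_i}:1\leq i\leq p\rangle$, they give the SLP in
characteristic zero for
\[
F=X_1^{a_1}\cdots X_p^{a_p}Z^c\,(Z^n-\lambda X_1^{e_1}\cdots X_p^{e_p}),
\qquad n=e_1+\dots+e_p>0.
\]
This class contains families (2)--(4) of the Main Theorem of \cite{ADM} and the
graded complete intersections classified in \cite{DM,Shibata}.
\end{remark}

\section{Codimension 3 algebras as doublings}\label{s:doubling}

We use the same notion of doubling as \cite[Definition 6.2]{ADF}. For the
construction of AG algebras from canonical modules of points, see also
\cite{Boij}.

\begin{definition}
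Let $\Gamma\subset\PP^2$ be a $0$-dimensional subscheme whose homogeneous
coordinate ring $T=R/J$ is Gorenstein at its minimal primes. Then $R/I$ is a
\emph{doubling} of $\Gamma$ if there is an exact sequence of graded $T$-modules
\[
0\to\omega_T(-d)\to T\to R/I\to0 .
\]
\end{definition}

Exchanging $x$ and $y$ if necessary, assume that $(a+1)/e\leq(b+1)/m$, where a
fraction with denominator $0$ is $\infty$. Then for all integers $\nu\geq0$,
\begin{equation}\label{eq:normal}
a\geq\nu e\ \Longrightarrow\ b\geq\nu m .
\end{equation}
Set $Y=1$ in $F$, and let
\[
\Lambda=K[x,z]\big/\Ann\bigl(X^aZ^c(Z^n-\lambda X^e)\bigr).
\]
We regard $\Gamma=\Spec\Lambda$ as a subscheme of the chart $y\neq0$ of
$\PP^2$. It is Gorenstein, it is supported at $[0:1:0]$, and it does not depend
on $b$.

\begin{theorem}\label{thm:doubling}
Over any field, $A_F$ is a doubling of $\Gamma$.
\end{theorem}

\begin{proof}
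Let $\Lambda_{\leq s}\subseteq\Lambda$ be the image of the polynomials of
degree at most $s$, which is zero for $s<0$. Sending $f\in R_s$ to
$f(x,1,z)\,y^s$ identifies the coordinate ring of $\Gamma$ with
\[
T=R/J=\bigoplus_s\Lambda_{\leq s}\,y^s\ \subseteq\ T_y=\Lambda[y,y^{-1}].
\]
Since $y$ is a nonzerodivisor and $T_y$ is Gorenstein, $T$ is Cohen--Macaulay
and Gorenstein at its minimal primes. Taking orthogonal complements for the
form \eqref{eq:pairing} on $\Lambda$, define the $T$-submodule
\[
W=\bigoplus_{s\in\ZZ}(\Lambda_{\leq d-s})^\perp\,y^s\ \subseteq\ T_y .
\]
The form makes $W_s$ dual to $\Lambda/\Lambda_{\leq d-s}=[T_y/T]_{d-s}$,
compatibly with multiplication by $T$. So $W\cong\omega_T(-d)$ by local
duality.

For $f\in R_s$ and $h\in R_{d-s}$, the scalar $fh\circ F$ equals the pairing of
$f(x,1,z)$ and $h(x,1,z)$ in $\Lambda$, as one sees on monomials. Also $f\in I$
if and only if $fh\circ F=0$ for all such $h$. Hence $J\subseteq I$ and
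$I/J=T\cap W$. It remains to prove that $T\cap W=W$, which we do by comparing
dimensions.

Extend each nonempty box of Corollary~\ref{cor:boxes} to a column, by letting
the second coordinate run over all of $\ZZ$. Split the union $\Sigma$ of these
disjoint columns into the set $\Sigma^0$ of points in the boxes, the set
$\Sigma^-$ of points with negative second coordinate, and the set $\Sigma^+$ of
the remaining points. A subscript $s$ selects the points of degree $s$. We
claim that
\[
\dim[A_F]_s=|\Sigma^0_s|,\qquad
\dim T_s=|\Sigma^0_s|+|\Sigma^+_s|,\qquad
\dim\Lambda=|\Sigma_s| .
\]
The first equality is Corollary~\ref{cor:boxes}. For the second, fix $s$ and
replace $b$ by a very large integer. This leaves $T$ unchanged and makes
$W_s=0$, so $T_s$ is the degree $s$ part of the new algebra $A_F$. The boxes
grow in the second coordinate only, and by \eqref{eq:normal} an empty box stays
empty. So the new standard monomials of degree $s$ are the points of
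$\Sigma^0_s\cup\Sigma^+_s$. The third equality follows from the second for
$s\gg0$, and $|\Sigma_s|$ does not depend on $s$.

Consequently
\[
\dim[T\cap W]_s=\dim T_s-\dim[A_F]_s=|\Sigma^+_s|,\qquad
\dim W_s=\dim\Lambda-\dim T_{d-s}=|\Sigma^-_{d-s}| .
\]
Reflect each column through the center of its box. As the centers have degree
$d/2$, this maps $\Sigma^+_s$ bijectively onto $\Sigma^-_{d-s}$. Therefore
$I/J=W\cong\omega_T(-d)$.
\end{proof}

\end{document}
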